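\documentclass[11pt,twoside]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\title{\textbf{A short proof of the Liouville theorem for polyharmonic equations with an indefinite nonlinearity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wei, Xu and Yang recently showed that zero is the only bounded nonnegative solution of
\[
(-\Delta)^m u=x_1u^p\qquad\text{in }\R^n
\]
when $m\geq2$, $n\geq1$ and $p>1$. We give a short and elementary proof of their theorem.
We first show that $u$ dominates its heat averages $e^{t\Delta}u$ in the half-space $\{x_1\geq0\}$.
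Taylor's formula in $t$ then bounds $\partial_1u$ and $\partial_1^2u$ by a multiple of $(1+x_1)u$ there.
With these bounds, the method of moving planes reduces to the intermediate value theorem for one function of one variable.
The proof uses no elliptic regularity theory, doubling lemma or blow-up argument.
\end{abstract}

\section{Introduction}

This note concerns bounded nonnegative solutions of the indefinite polyharmonic equation
\begin{equation}\label{eq:main}
    (-\Delta)^m u=x_1u^p\qquad\text{in }\R^n.
\end{equation}
Points are written as $x=(x_1,x')$, and the variable $x'$ is to be ignored if $n=1$.
One meets \eqref{eq:main} when solutions of $(-\Delta)^mv=a(x)v^p$ are rescaled around a point where $a$ vanishes and $\nabla a$ does not. Nonexistence for \eqref{eq:main} is therefore one of the ingredients of a priori bounds for problems whose coefficient changes sign.

For $m=1$, the study of \eqref{eq:main} goes back to Berestycki, Capuzzo-Dolcetta and Nirenberg~\cite{BCDN1994}, who treated the range $1<p<(n+2)/(n-1)$. The critical Sobolev exponent was handled by Lin~\cite{Lin1998} with moving planes. For bounded solutions no upper restriction on $p$ is needed; see Du and Li~\cite{DuLi2005} and Pol\'a\v{c}ik and Quittner~\cite{PolacikQuittner2005}. Fractional Laplacians of order less than two were considered in \cite{BarriosEtAl2017,ChenLiZhu2019,ChenZhu2016}.

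When $m\geq2$, the usual substitute for the maximum principle is the super-polyharmonic property, that is, $(-\Delta)^ju\geq0$ for $1\leq j\leq m-1$. For nonnegative right-hand sides, this property and the related integral representations are studied in \cite{CDM2008,ChenLi2013,Lin1998Biharmonic,WeiXu1999}. Wei, Xu and Yang~\cite{WXY2026} obtained it for \eqref{eq:main} in the half-space $H=\{x_1>0\}$, and went on to prove the following theorem for $p>1$. Our argument includes $p=1$ at no extra cost.

\begin{theorem}\label{thm:main}
For all integers $m\geq2$, $n\geq1$ and every real $p\geq1$, the only bounded nonnegative function $u\in C^{2m}(\R^n)$ satisfying \eqref{eq:main} is $u\equiv0$.
\end{theorem}

To our knowledge, the proof in \cite{WXY2026} is the only previous one. We keep its overall plan, which its authors trace to Lin~\cite{Lin1998}: reflect in $\{x_1=0\}$, bound two derivatives of $u$ in terms of $u$, move the planes by comparing right-hand sides pointwise, and contradict the resulting monotonicity with a translated test function. The simplification comes from three changes.

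First, we do not turn \eqref{eq:main} into a second-order system. Along the heat flow, $(-\Delta)^m$ becomes $(-\partial_t)^m$, so signs can be found by integrating in $t$. This gives Lemma~\ref{lem:heat}, which replaces the maximum principle in slabs, the growth estimates for $(-\Delta)^ju$, the spherical means and the Hopf lemma used in \cite{WXY2026}.

Second, the derivative estimate \cite[Lemma~2.5]{WXY2026} was proved by contradiction, using a doubling lemma, rescaling, elliptic compactness and a classification of the limits. We read the estimate we need directly from Taylor's formula for $t\mapsto e^{t\Delta}u$; see Lemma~\ref{lem:relative}.

Third, we need no critical position for the planes and no case analysis near it. We exhibit a continuous function on $[0,\infty)$ that vanishes at $0$ and omits the interval $[-1/p,0)$. It is therefore nonnegative, and this is the required monotonicity.

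The tools themselves are classical. Comparing a radial kernel with its reflection is the basic step of the moving planes in integral form of Chen, Li and Ou~\cite{ChenLiOu2006}. The alternation of signs in Lemma~\ref{lem:heat} is that of multiply monotone functions~\cite{Williamson1956}. Formula \eqref{eq:taylor} is a truncated form of the familiar expression of a Riesz potential through the heat kernel. No result from the cited papers is used in the proofs.

Section~\ref{sec:heat} contains the inequalities for heat averages and the derivative estimate. Monotonicity and Theorem~\ref{thm:main} are proved in Section~\ref{sec:proof}.

\section{Heat Averages and Derivative Estimates}\label{sec:heat}

For $\lambda\geq0$ and $t>0$, let
\[
 H_\lambda=\{x_1>\lambda\},\qquad x^\lambda=(2\lambda-x_1,x'),\qquad
 K_t(z)=(4\pi t)^{-n/2}e^{-|z|^2/(4t)},
\]
so that $H=H_0$. The heat averages of a continuous function $w$ of at most linear growth are $P_tw=K_t*w$. They are smooth in $x$ and $t$, satisfy $\partial_tP_tw=\Delta P_tw$, and tend to $w$ pointwise as $t\downarrow0$.

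The derivative $D^\alpha K_t(z)$ equals $t^{-|\alpha|/2}K_t(z)$ times a polynomial in $z/\sqrt t$, and $K_t(z)=2^{n/2}e^{-|z|^2/(8t)}K_{2t}(z)$. Hence, with $C_\alpha$ depending only on $\alpha$ and $n$,
\begin{equation}\label{eq:kernel}
 \Bigl(1+\frac{|z|}{\sqrt t}\Bigr)|D^\alpha K_t(z)|\leq C_\alpha t^{-|\alpha|/2}K_{2t}(z).
\end{equation}
In particular, for bounded $w$,
\begin{equation}\label{eq:smoothing}
 |D^\alpha P_tw|\leq C_\alpha t^{-|\alpha|/2}P_{2t}|w|\leq C_\alpha t^{-|\alpha|/2}\|w\|_\infty.
\end{equation}
If $w\in C^{2m}(\R^n)$ is bounded and $g=(-\Delta)^mw$ grows at most linearly, then
\begin{equation}\label{eq:commute}
 (-\partial_t)^mP_tw=(-\Delta)^mP_tw=P_tg.
\end{equation}
To see the last equality, take $\chi\in C_c^\infty(\R^n)$ equal to $1$ near the origin, insert $\varphi(y)=\chi(y/R)K_t(x-y)$ in the identity $\int w\,(-\Delta)^m\varphi=\int g\varphi$, and let $R\to\infty$ by dominated convergence. No bound on the intermediate derivatives of $w$ is required.

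The following lemma is our only comparison principle.

\begin{lemma}\label{lem:heat}
Let $w\in C^{2m}(\R^n)$ be bounded. Assume that $g=(-\Delta)^mw$ grows at most linearly and that, for some $\lambda\geq0$,
\begin{equation}\label{eq:dominate}
 g(y)\geq|g(y^\lambda)|\qquad(y\in H_\lambda).
\end{equation}
Then $w\geq P_tw$ on $\overline{H_\lambda}$ for all $t>0$. If in addition $w(x^\lambda)=-w(x)$ for all $x$, then $w\geq0$ in $H_\lambda$.
\end{lemma}

\begin{proof}
Fix $x\in\overline{H_\lambda}$ and put $h(t)=P_tw(x)$. For $y\in H_\lambda$ we have $|x-y|\leq|x-y^\lambda|$, and so $K_t(x-y)\geq K_t(x-y^\lambda)$. By \eqref{eq:commute} and \eqref{eq:dominate},
\[
 (-1)^mh^{(m)}(t)=\int_{H_\lambda}\bigl[K_t(x-y)g(y)+K_t(x-y^\lambda)g(y^\lambda)\bigr]\,dy\geq0.
\]
For $j\geq1$, \eqref{eq:smoothing} shows that $h^{(j)}(t)=\Delta^jP_tw(x)\to0$ as $t\to\infty$. A nonincreasing function with limit zero is nonnegative, so we obtain in turn
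\begin{equation}\label{eq:alternate}
 (-1)^jh^{(j)}\geq0\qquad(j=m-1,\ldots,1).
\end{equation}
Thus $h$ is nonincreasing, and $w(x)=h(0+)\geq h(t)$.

If $w(x^\lambda)=-w(x)$ for all $x$, then $P_tw$ vanishes on $\{x_1=\lambda\}$. The gradient bound in \eqref{eq:smoothing} then gives $h(t)\to0$ as $t\to\infty$, whence $w(x)\geq0$.
\end{proof}

For the rest of the paper, we suppose that $u\not\equiv0$ is a bounded nonnegative $C^{2m}$ solution of \eqref{eq:main}, and we write
\[
 f(x)=x_1u(x)^p,\qquad M=\|u\|_\infty.
\]
Constants denoted by $C$ depend only on $m$, $n$, $p$ and $M$.

\begin{proposition}[Reflection and mean value inequalities]\label{prop:base}
For every $\lambda\geq0$,
\begin{equation}\label{eq:reflection}
 f(x)\geq f(x^\lambda)\ \text{ in }H_\lambda
 \quad\Longrightarrow\quad
 u(x)\geq u(x^\lambda)\ \text{ in }H_\lambda.
\end{equation}
Furthermore,
\begin{equation}\label{eq:mean}
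 u\geq P_tu>0\qquad\text{on }\overline H\quad(t>0).
\end{equation}
\end{proposition}

\begin{proof}
Take $w(x)=u(x)-u(x^\lambda)$. Both $w$ and $g(x)=f(x)-f(x^\lambda)$ are odd under the reflection, so \eqref{eq:dominate} just says that $g\geq0$ in $H_\lambda$. Hence Lemma~\ref{lem:heat} gives \eqref{eq:reflection}.

In $H$ we have $f(x)\geq0\geq f(x^0)$. By \eqref{eq:reflection}, $u(x)\geq u(x^0)$ there, and therefore
\[
 f(x)=x_1u(x)^p\geq x_1u(x^0)^p=|f(x^0)|\qquad(x\in H).
\]
Now Lemma~\ref{lem:heat} applies to $w=u$ with $\lambda=0$ and yields $u\geq P_tu$ on $\overline H$. Finally, $P_tu>0$ because $u\geq0$ and $u\not\equiv0$.
\end{proof}

\begin{remark}
For $w=u$, \eqref{eq:alternate} reads $(-\Delta)^jP_tu\geq0$ in $H$. Letting $t\downarrow0$ in the sense of distributions recovers the super-polyharmonic property proved in \cite[Proposition~2.4]{WXY2026}. We shall not need it.
\end{remark}

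Inequality \eqref{eq:mean} turns a bound by heat averages of $u$ into a bound by $u$ itself. We apply this to derivatives.

\begin{lemma}\label{lem:relative}
On $\overline H$ we have
\begin{equation}\label{eq:relative}
 |\partial_1u|+|\partial_1^2u|\leq C(1+x_1)\,u.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<t\leq1$. Since $p\geq1$, for all $x,y\in\R^n$,
\[
 |f(y)|\leq M^{p-1}|y_1|\,u(y)\leq M^{p-1}(1+|x_1|)\Bigl(1+\frac{|x-y|}{\sqrt t}\Bigr)u(y).
\]
Together with \eqref{eq:kernel}, this gives
\begin{equation}\label{eq:source}
 |\partial_1^kP_tf(x)|\leq Ct^{-k/2}(1+|x_1|)P_{2t}u(x)\qquad(x\in\R^n,\ k=0,1,2).
\end{equation}
By \eqref{eq:commute} and the case $k=0$, the $m$-th derivative of $t\mapsto P_tu(x)$ is bounded on $(0,1]$ for each $x$. Taylor's formula for this function, centered at $t=1$ and evaluated at $t=0$, is
\begin{equation}\label{eq:taylor}
 u=\sum_{j=0}^{m-1}\frac{(-\Delta)^jP_1u}{j!}+\frac1{(m-1)!}\int_0^1t^{m-1}P_tf\,dt\qquad\text{in }\R^n.
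\end{equation}
As $m\geq2$, we have $t^{m-1-k/2}\leq1$ for $k\leq2$. Thus \eqref{eq:source} and $P_{2t}u\leq M$ allow us to differentiate twice under the integral sign. Estimating the sum by \eqref{eq:smoothing} and the integral by \eqref{eq:source}, we find
\[
 |\partial_1^ku(x)|\leq CP_2u(x)+C(1+|x_1|)\int_0^1P_{2t}u(x)\,dt\qquad(k=1,2).
\]
For $x\in\overline H$, every heat average on the right is at most $u(x)$, by \eqref{eq:mean}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By \eqref{eq:mean}, the function $\phi=\partial_1u/u$ is well defined on $\overline H$. Since $\partial_1\phi=\partial_1^2u/u-\phi^2$, Lemma~\ref{lem:relative} gives
\begin{equation}\label{eq:phi}
 |\phi|\leq C(1+x_1),\qquad|\partial_1\phi|\leq C(1+x_1)^2\qquad\text{on }\overline H.
\end{equation}

\begin{proposition}[Monotonicity in $H$]\label{prop:monotone}
For each $x'$, the function $u(\cdot,x')$ is nondecreasing on $(0,\infty)$.
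\end{proposition}

\begin{proof}
For $\lambda\geq0$, $0<\theta<1$ and $x'\in\R^{n-1}$, define
\[
 F_{\theta,x'}(\lambda)=\frac1{2\theta}\log\frac{u((1+\theta)\lambda,x')}{u((1-\theta)\lambda,x')},
 \qquad
 \sigma(\lambda)=\inf_{\theta,x'}F_{\theta,x'}(\lambda).
\]
Any pair $0<a<b$ has the form $a=(1-\theta)\lambda$, $b=(1+\theta)\lambda$. It is therefore enough to show that $\sigma\geq0$.

\medskip
\noindent\textit{Step 1. The function $\sigma$ is continuous and $\sigma(0)=0$.}
We have
\[
 F_{\theta,x'}(\lambda)=\frac\lambda2\int_{-1}^1\phi\bigl((1+\theta s)\lambda,x'\bigr)\,ds.
\]
Hence $F_{\theta,x'}(0)=0$, and \eqref{eq:phi} gives $|F_{\theta,x'}'(\lambda)|\leq C(1+\lambda)^3$ with $C$ independent of $\theta$ and $x'$. So the infimum $\sigma$ is finite and locally Lipschitz on $[0,\infty)$, and $\sigma(0)=0$.

\medskip
\noindent\textit{Step 2. The function $\sigma$ takes no value in $[-1/p,0)$.}
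Let $\lambda>0$ satisfy $\sigma(\lambda)\geq-1/p$, and let $x\in H_\lambda$. If $x_1\geq2\lambda$, then $f(x)\geq0\geq f(x^\lambda)$. Otherwise $x_1=(1+\theta)\lambda$ for some $\theta\in(0,1)$, both $f(x)$ and $f(x^\lambda)$ are positive, and
\[
 \log\frac{f(x)}{f(x^\lambda)}=\log\frac{1+\theta}{1-\theta}+2p\theta F_{\theta,x'}(\lambda)
 \geq\log\frac{1+\theta}{1-\theta}-2\theta\geq0.
\]
Thus $f(x)\geq f(x^\lambda)$ throughout $H_\lambda$. By \eqref{eq:reflection}, $u(x)\geq u(x^\lambda)$ in $H_\lambda$, which implies $\sigma(\lambda)\geq0$.

\medskip
The two steps and the intermediate value theorem show that $\sigma\geq0$ on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We derive a contradiction from the standing assumption $u\not\equiv0$. Fix a nonnegative, nonzero $\varphi\in C_c^\infty(H)$, and let $e_1=(1,0,\ldots,0)$. By Proposition~\ref{prop:monotone}, $f(x+Te_1)\geq Tu(x)^p$ for all $x\in H$ and $T>0$. Consequently,
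\[
 T\int u^p\varphi\,dx\leq\int f(x+Te_1)\varphi(x)\,dx
 =\int u(x+Te_1)(-\Delta)^m\varphi(x)\,dx\leq M\|\Delta^m\varphi\|_{L^1}.
\]
Letting $T\to\infty$ gives $\int u^p\varphi\,dx=0$. This is impossible, since $u>0$ in $H$ by \eqref{eq:mean}.
\end{proof}

\end{document}
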